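\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.8cm]{geometry}
\title{Isocrystals without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\rR}{\mathrm R}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Isoc}{\mathrm{Isoc}}
\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\Strat}{\mathrm{Strat}}
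\begin{document}

\maketitle

\begin{abstract}
Le Stum proved that a constructible isocrystal is determined by the connection that it induces on a geometric realization.
We show that constructibility is superfluous: the result holds for all isocrystals on the overconvergent site, and even for unbounded complexes.
We also identify the connections that occur.
Over a field, they are exactly those that become trivial on every generic polydisc.
\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

On a smooth algebraic variety $X$ in characteristic zero, Grothendieck's infinitesimal site (\cite{Gro68}) provides an equivalence
$$
\mathrm{Cris}(X) \simeq \MIC(X)
$$
between crystals and modules with an integrable connection, under which the cohomology of the site becomes de Rham cohomology.
No finiteness condition is needed, because Taylor series are only evaluated on nilpotent thickenings.
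In Berthelot's rigid cohomology (\cite{Bert96}), Taylor series must converge on polydiscs of radius one, and it is customary to work with coherent modules.

Let $K$ be a complete ultrametric field of characteristic zero and $X$ a variety over its residue field.
In \cite{LS11}, Bernard Le Stum attached to $X$, over an analytic base $O$, an overconvergent site.
It carries a category $\Isoc^\dagger(X/O)$ of isocrystals whose definition involves no finiteness.
A geometric realization $V$ of $X$ gives a functor
$$
\Isoc^\dagger(X/O) \to \MIC(X,V/O)
$$
to modules with an integrable connection on the tube $]X[_V$.
The connections obtained in this way are called \emph{overconvergent}, and they form a full subcategory $\MIC^\dagger(X,V/O)$.
The main result of \cite{LS16} (theorem 4.12) is that this functor is fully faithful on \emph{constructible} isocrystals, those that are finitely presented along a stratification of $X$.
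Its proof is a noetherian induction that starts from the coherent case.
Two expectations are also stated there for constructible coefficients (after corollaries 4.10 and 4.11): overconvergence should be stable under extension, and the cohomology of the site should be de Rham cohomology.

The constructible theory has grown since then.
Le Stum extended his equivalence to locally noetherian formal schemes and adic spaces in \cite{LS22}, where he also proved the comparison of cohomology.
Over a discretely valued field with perfect residue field, Christopher Lazda (\cite{Laz23}) showed that bounded complexes of $\cD$-modules whose cohomology sheaves are constructible isocrystals form a triangulated category independent of the realization.
This contains stability under extension in that setting (for curves, see already \cite{LS14}).
For objects of Frobenius type, he also proved the correspondence with arithmetic $\cD$-modules conjectured in \cite{LS16}.
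In another direction, Junhui Qin (\cite{Qin26}) studies a large category of \emph{solid} crystals, defined with completed tensor products, and describes it by means of differential operators of infinite order.

We treat here all the isocrystals of \cite{LS16}, over any base $O$.
We will prove (theorem \ref{main} below) that realization is an equivalence
$$
\Isoc^\dagger(X/O) \simeq \MIC^\dagger(X,V/O),
$$
that the right hand side is stable under extension, and that the cohomology of every isocrystal is de Rham cohomology.
There is also an equivalence on unbounded derived categories
$$
\mathbf D_{\mathrm{isoc}}(X/O) \simeq \mathbf D^\dagger(X,V/O)
$$
between derived isocrystals on the site and complexes of ordinary $\cD$-modules on the tube with overconvergent cohomology.

One then wants to recognize overconvergent connections without referring to isocrystals.
Following Dwork, call a connection \emph{solvable} if it becomes trivial on the open generic polydisc of radius one attached to each point of the tube.
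When the base is the field $K$, we obtain
$$
\Isoc^\dagger(X/K) \simeq \{\text{modules with a solvable integrable connection on } ]X[_V\},
$$
where the underlying sheaf of modules is arbitrary.
Over a general base, this criterion holds for constructible modules and fails for arbitrary ones.
Finally, when $K$ has positive characteristic, full faithfulness remains true with stratifications in place of connections, but stability under extension is false.

The main observation is that the Berkovich topology satisfies proper base change.
This reduces the Poincar\'e lemma for an arbitrary sheaf to a statement about a module over a local ring, where filtered colimits are available.
The solvability criterion needs in addition an extension theorem of Hartogs type.
We stay on the site of \cite{LS11} and \cite{LS16} throughout, and make no claim about non constructible crystals on the adic site of \cite{LS22}.

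The first section fixes the setting.
In the second one, we construct coordinates along generic polydiscs and prove full faithfulness.
Sections three and four contain the Poincar\'e lemma and the extension theorem.
They are used in section five to characterize overconvergent connections.
The last section deals with complexes and concludes with the theorem and the counterexamples.

\section*{Notations and conventions}

We follow the conventions of \cite{LS16}.
The field $K$ is complete for a non trivial ultrametric absolute value, $\mathcal V$ is its valuation ring and $k$ its residue field.
Analytic varieties are strictly analytic Berkovich spaces, and smooth or \'etale morphisms are boundaryless.
We write $\cH(x)$ for the completed residue field at $x$, $\bA^d$ for the analytic affine space, $\bD^d(r)$ for the closed polydisc and $\bD^d(1^-)$ for the open unit polydisc.
Radii are taken in $\sqrt{|K^\times|}$, and $|f|_Z$ denotes the supremum of $|f|$ on $Z$.

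A subset of an analytic variety is always ringed by the \emph{restriction} $\cO$ of the ambient structural sheaf.
We write $f^*$ for the pull back along a morphism of ringed spaces; on tubes, this is the functor $]f[^\dagger$ of \cite{LS16}.
The unbounded derived $\infty$-category of a sheaf of rings $\mathcal A$ is denoted by $\mathbf D(\mathcal A)$.

From section \ref{spoinc} on, $K$ has characteristic zero unless stated otherwise.

\section{The overconvergent site}

We only use good overconvergent varieties.
We fix one of them $(C,O)$, an algebraic variety $X$ over $C$, and a \emph{geometric realization}
\begin{equation} \label{geom}
\xymatrix{X \ar@{^{(}->}[r] \ar[d] & P \ar[d] & P_{K} \ar[l] \ar[d] & V \ar[l] \ar[d] \\ C \ar@{^{(}->}[r] & S & S_{K} \ar[l] & O. \ar[l]}
\end{equation}
This means that $P \to S$ is smooth around $X$, that the irreducible components of the closure of $X$ in $P_k$ are proper over $S_k$, and that $V$ is a neighborhood of the tube of $X$ in $P_K \times_{S_K} O$.
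The \emph{absolute case} is $C = \mathrm{Spec}\,k$, $S = \mathrm{Spf}\,\mathcal V$ and $O = \mathcal M(K)$.

We need two theorems of Michael Temkin.
By the first one, the tube of $X$ lies in the interior of $P_K$ relative to $S_K$ (\cite{Tem00}, theorem 4.1; see section 2 of \cite{LS06}).
After shrinking, we may therefore assume that $O$ is good and that $V$ is open in $P_K \times_{S_K} O$ and smooth over $O$.
The second one is theorem 5.1 of \cite{Tem00}:

\begin{thm}[Temkin] \label{temkin}
Let $Y$ be separated and boundaryless over an affinoid variety.
Then any affinoid domain $W$ of $Y$ has an affinoid neighborhood $W'$ in which it is a Weierstrass domain.
In particular, functions on $W'$ are dense in the affinoid algebra of $W$.
\end{thm}

Let $V^{n+1}$ be the fibered power over $O$, and let
$$
T_n := \,]X[_{V^{n+1}}, \qquad T := T_0
$$
be the tubes for the diagonal embeddings.
We denote by $a_n : T_{n+1} \to T_n$ the map that forgets the last factor and by $b_n : T_{n+1} \to T$ the last projection.
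These maps are flat, and $a_0, b_0$ are the usual projections $p_1, p_2$.

A module $E$ on the site of $X/O$ has a realization $E_{V'}$ on the tube of each object $(X',V')$.
It is an \emph{isocrystal} if the transition map $u^*E_{V'} \to E_{V''}$ is bijective for every morphism $u$ of the site.
The object $(X,V)$ covers $X/O$ (\cite{LS11}, corollary 2.5.12), with \v Cech nerve $(X,V^{\bullet+1})$.
As recalled in section 1 of \cite{LS16}, this gives functors
\begin{equation} \label{chain}
\Isoc^\dagger(X/O) \simeq \Strat^\dagger(X,V/O) \to \Strat(X,V/O) \to \MIC(X,V/O).
\end{equation}
An object of the second category is an $\cO_T$-module $\cF$ with an \emph{overconvergent stratification}: an isomorphism $\epsilon : p_2^*\cF \simeq p_1^*\cF$ on $T_1$ which is the identity on the diagonal and satisfies the cocycle condition on $T_2$.
Its restrictions to the infinitesimal neighborhoods of the diagonal form a usual stratification.
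In characteristic zero, the last functor is an equivalence, and $\MIC(X,V/O)$ is the category of modules over the restriction $\cD$ of $\cD_{V/O}$ to $T$.

\section{Generic polydiscs}

A \emph{chart} is an affine open subset $U$ of $P$, lying over an affine open subset $S'$ of $S$, together with \'etale coordinates $\tau_1, \ldots, \tau_d$ over $S'$.
By the weak fibration theorem (\cite{Bert96}, 1.3.2), the functions $\zeta_i := p_2^*\tau_i - p_1^*\tau_i$ identify the tube of the diagonal in $(U \times_S U)_K$ with $U_K \times \bD^d(1^-)$ over the first factor.

The $\zeta_i$ generate the ideal of the diagonal near the diagonal, so $\delta := \max |\zeta_i|$ does not depend on the chart.
A locally finite family of charts gives a locally finite closed covering of $T$.
Hence $\delta : T_1 \to [0,1)$ is continuous and, for $r < 1$, the restriction of $p_1$ to $\{\delta \leq r\}$ is a proper separated map of topological spaces.
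The map $a_n$ is the base change of $p_1$ along the last projection of $T_n$.
It therefore has the same property, with $\delta$ computed on the last two factors.

\begin{dfn}
The \emph{generic polydisc} at $x \in T_n$ is the fiber $\Delta_x$ of $a_n$ at $x$, seen as an analytic variety over $\cH(x)$.
For $r < 1$, we denote by $D_{x,r}$ the compact subset $\{\delta \leq r\}$ of this fiber.
\end{dfn}

Thus $\Delta_x$ is an open unit polydisc.
Note that $D_{x,r}$ carries two sheaves of rings: the restriction $\cO$ of the structural sheaf of $V^{n+2}$, and the restriction $\hO$ of that of $\Delta_x$.
In order to compute with $\cO$, we need coordinates on a whole neighborhood of $D_{x,r}$, and the $\zeta_i$ need not be defined there.

Let $(U,\tau)$ be a chart and $f_1, \ldots, f_m$ functions on $U$ whose zero locus in $U_k$ is contained in $X$.
Let $O'$ be an affinoid domain of $O$ that maps to $S'_K$ and has an affinoid neighborhood $O''$.
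For $\eta < 1$, set
$$
W := \{|f_1|, \ldots, |f_m| \leq \eta\} \subset U_K \times_{S'_K} O', \qquad W_1 := p_1^{-1}(W) \cap \{\delta \leq \eta\} \subset T_1.
$$
Any point of $T$ belongs to such an affinoid domain $W$, with $\eta$ as close to $1$ as we wish.

\begin{prop} \label{coord}
We have $p_2(W_1) = W$.
There exist functions $t_1, \ldots, t_d$ on a neighborhood of $W$ in $V$, with $|t_i - \tau_i|_W < \eta$, having the following property.
If $\xi_i := p_2^*t_i - p_1^*t_i$, then $\Phi := (p_1, \xi)$ is an isomorphism from a neighborhood of $W_1$ in $V^2$ onto a neighborhood of $\Phi(W_1) = W \times \bD^d(\eta)$ in $V \times \bA^d$, and $\delta = \max|\xi_i|$ on $W_1$.
\end{prop}

\begin{proof}
The first assertion holds because $p_2^*f_i - p_1^*f_i$ lies in the ideal of the diagonal, and is therefore bounded by $\delta$.
The variety $V \times_O O''$ is good and Hausdorff, hence separated, and it is boundaryless over $O''$.
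By theorem \ref{temkin}, we can approximate $\tau_i$ on $W$ by a function $t_i$ defined near $W$.

The affinoid algebra of $W_1$ is $A\{\zeta/\eta\}$, where $A$ is that of $W$.
The series $\xi_i - \zeta_i$ has no constant term, and its norm is $< \eta$ if the approximation is good enough.
Then $\Phi$ induces an isomorphism of affinoid domains $W_1 \simeq W \times \bD^d(\eta)$ and $\max|\xi_i| = \max|\zeta_i|$.
In particular, at each point of $W_1$, the map $\Phi$ is quasi-\'etale with trivial extension of completed residue fields.
It is boundaryless, since its source is boundaryless over $O$.
It is therefore \'etale (\cite{Duc18}, corollary 5.4.8) and a local isomorphism at these points (\cite{Berk93}, theorem 3.4.1).
A local isomorphism which is injective on a compact subset is injective on a neighborhood of it.
\end{proof}

By base change, for any $x \in T_n$ and $r < 1$, we may identify $V^{n+2}$ near $D_{x,r}$ with $V^{n+1} \times \bA^d$ near the closed polydisc of radius $r$ above $x$.
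We set
$$
R := \cO_{T_n,x} \quad \mathrm{and} \quad R_r := \varinjlim A\{\xi/s\},
$$
where $s > r$ and $\mathcal M(A)$ runs through the affinoid neighborhoods of $x$.

\begin{lem} \label{stalk}
For any $R$-module $M$, we have
$$
\rR\Gamma(D_{x,r}, M \otimes_R \cO) = M \otimes_R R_r,
$$
placed in degree zero, and the Taylor expansion $M \otimes_R R_r \to M[[\xi]]$ is injective.
\end{lem}

\begin{proof}
Cohomology on a compact space commutes with filtered colimits.
For the first assertion, we may therefore assume that $M$ is finitely presented, so that it comes from a finite module over some $A$.
The affinoids $\mathcal M(A) \times \bD^d(s)$ are cofinal among the neighborhoods of $D_{x,r}$, and we conclude with Tate's acyclicity theorem.

For the second assertion, write $M \otimes_R R_r = \varinjlim M \otimes_A A\{\xi/s\}$.
An element of $M \otimes_A A\{\xi/s\}$ comes from $M' \otimes_A A\{\xi/s\}$ for some finite $A$-submodule $M'$ of $M$.
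Since $M'$ is a finite Banach module, this tensor product is the submodule $M'\{\xi/s\}$ of $M'[[\xi]] \subset M[[\xi]]$.
\end{proof}

This is already enough to remove constructibility from proposition 4.8 of \cite{LS16}.

\begin{prop} \label{ff}
In any characteristic, the functor $\Strat^\dagger(X,V/O) \to \Strat(X,V/O)$ is fully faithful.
\end{prop}

\begin{proof}
Let $\varphi : \cF \to \cG$ be compatible with the usual stratifications.
The map
$$
\psi := \epsilon_{\cG} \circ p_2^*\varphi \circ \epsilon_{\cF}^{-1} - p_1^*\varphi : p_1^*\cF \to p_1^*\cG
$$
vanishes on all infinitesimal neighborhoods of the diagonal.
If $x \in T$ and $\mu \in \cF_x$, then $\psi(p_1^*\mu)$ is a section of $\cG_x \otimes_R \cO$ on $D_{x,r}$ whose Taylor expansion is zero.
It vanishes by lemma \ref{stalk}.
The sections $p_1^*\mu$ generate $p_1^*\cF$ along $D_{x,r}$, and these subsets cover $T_1$.
Thus $\psi = 0$.
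\end{proof}

\section{The Poincar\'e lemma} \label{spoinc}

Recall that we now assume $\mathrm{Char}(K) = 0$.
Let $\cD_n$ be the sheaf on $T_{n+1}$ of differential operators in the last variable.
A $\cD_n$-module is an $\cO$-module with an integrable connection relative to $a_n$, and we write $\DR$ for the relative de Rham complex.

\begin{dfn}
A $\cD_n$-module, or a complex of such, is \emph{constant} if it is isomorphic to some $a_n^*\cF$ with its canonical connection.
A $\cD_n$-module is \emph{constant along $D_{x,r}$} if its restriction to this subset is isomorphic to $M \otimes_R \cO$, with its canonical connection, for some $R$-module $M$.
\end{dfn}

Term by term integration is defined on $R_r$, because the radius $s > r$ may be decreased.
It gives an $R$-linear homotopy equivalence between $R$ and the de Rham complex of $R_r$.
Tensoring with $M$ and using lemma \ref{stalk}, we get
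\begin{equation} \label{local}
\rR\Gamma(D_{x,r}, \DR(M \otimes_R \cO)) = M.
\end{equation}
In particular, $M \mapsto M \otimes_R \cO$ is fully faithful as a functor to $\cD_n$-modules on $D_{x,r}$.
Being constant along $D_{x,r}$ is therefore stable under direct summands and filtered colimits.

\begin{prop} \label{poinc}
The functor $a_n^* : \mathbf D(\cO_{T_n}) \to \mathbf D(\cD_n)$ is fully faithful.
A complex is constant if and only if its cohomology sheaves are constant along every $D_{x,r}$.
\end{prop}

\begin{proof}
Write $a := a_n$, and let $a_{(r)}$ be its restriction to $\{\delta \leq r\}$.
The functor $a^*$ is exact, so the condition is necessary.
By the Spencer resolution, its right adjoint is $\rR a_*\DR$.

Let $\cG$ be a complex that satisfies the condition, and set $\cF_r := \rR a_{(r)*}(\DR(\cG)_{|\delta \leq r})$.
The map $a_{(r)}$ is proper and its fibers have cohomological dimension at most $d$ (\cite{Berk93}, proposition 1.2.18).
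Hence $\rR a_{(r)*}\DR$ has finite amplitude, and its hypercohomology spectral sequence converges even for unbounded complexes.
Proper base change and \eqref{local} give
$$
\mathrm H^i(\cF_r)_x = \Gamma(D_{x,r}, \mathrm H^i(\cG))^{\nabla = 0},
$$
and show that the restriction maps $\cF_{r'} \to \cF_r$ are isomorphisms.
Since the interiors of the subsets $\{\delta \leq r\}$ exhaust $T_{n+1}$, we have
$$
\rR a_*\DR(\cG) = \rR\varprojlim_{r'} \cF_{r'} = \cF_r
$$
for every $r$.
The formula for the stalks now shows that the counit $a^*\rR a_*\DR(\cG) \to \cG$ is an isomorphism.
Applied to $\cG = a^*\cF$, it shows that the unit is an isomorphism too.
\end{proof}

\begin{cor} \label{serre}
Constant $\cD_n$-modules are stable under kernel, cokernel, extension and direct sum.
\end{cor}

\begin{proof}
The functor $a_n^*$ is exact, preserves direct sums, and is bijective on $\mathrm{Hom}$ and $\mathrm{Ext}^1$.
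\end{proof}

For a coherent module, constancy can be read off the fiber.
This is a form of the semicontinuity of the radius of convergence (compare \cite{BdV07}), and the proof uses the classical projector onto horizontal sections (see \cite{Kat70}).
We give the details because our modules need not be locally free.

\begin{lem} \label{coh}
Let $r < r' < 1$ and let $\cG$ be a $\cD_n$-module on $D_{x,r'}$ which is coherent over $\cO$.
If $\cG \otimes_{\cO} \hO$ has a basis of horizontal sections, then $\cG$ is constant along $D_{x,r}$.
\end{lem}

\begin{proof}
Set $\omega := \lim |m!|^{1/m}$, so that $|m!| \geq \omega^m$ for all $m$.
Choose $s \in (r,r')$, then $m \geq 1$ such that $|m!|^{1/m}s < \omega r'$, and set $\varepsilon := |m!|/r'$.

The module $\cG$ extends with its connection to a neighborhood of $D_{x,r'}$.
It thus gives a finite $A\{\xi/r'\}$-module $M$, for some affinoid neighborhood $\mathcal M(A)$ of $x$.
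The image of $R$ in $\cH(x)$ is dense.
After shrinking $\mathcal M(A)$, we can therefore approximate a horizontal basis of the fiber by a family $e$ of elements of $M$, so closely that $e$ is a basis of the fiber in which the matrices of the connection have norm $< \varepsilon$.
Shrinking again, we may assume that $e$ generates $M$.
Write $\partial_j e = eG_j$, where $\partial_j = \partial/\partial\xi_j$.
Only finitely many terms $g\xi^\alpha$ in the entries of the $G_j$ have norm $> \varepsilon$, and each of them satisfies $|g(x)|r'^{|\alpha|} < \varepsilon$.
We pass to the Weierstrass neighborhood of $x$ defined by the inequalities $|g|r'^{|\alpha|} \leq \varepsilon$, with its quotient norm.
Then $\|G_j\| \leq \varepsilon$.

On the free module that covers $M$, we have $\|\partial_j\| \leq 1/r'$ and
$$
\|(\partial_j + G_j)^m\| \leq \max(|m!|r'^{-m}, \varepsilon r'^{1-m}) = |m!|r'^{-m}.
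$$
For the quotient norm on $M$, it follows that $\|\partial^\alpha\|(s/\omega)^{|\alpha|} \to 0$.
Consequently, for $\mu \in M$, the series
$$
\Pi(\mu) := \sum_\alpha \frac{(-\xi)^\alpha}{\alpha!}\partial^\alpha \mu
$$
converges in $M_s := M \otimes A\{\xi/s\}$, and we have the usual identities
$$
\partial_j\Pi(\mu) = 0, \quad \Pi(\xi_j\mu) = 0, \quad \Pi(\mu) \equiv \mu \bmod (\xi), \quad \mu = \sum_\alpha \frac{\xi^\alpha}{\alpha!}\Pi(\partial^\alpha\mu).
$$
Thus $\Pi$ induces a horizontal map $(M/(\xi)M)\{\xi/s\} \to M_s$.
It is surjective by the last identity, since submodules of $M_s$ are closed.
Its kernel is stable under the $\partial_j$ and consists of series without constant term, so it is zero.
\end{proof}

\section{Analytic continuation}

Approximation is no longer available when the module is not coherent.
We will instead have to show that certain sections of $\hO$ belong to $\cO$.

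In this section, $u : Y \to \bA^e$ is a smooth morphism of analytic varieties over $K$, and $\widehat Y$ is its fiber at the Gauss point of the unit polydisc.
On $\widehat Y \times \bA^c$, we denote by $\hO$ the structural sheaf and by $\cO$ the restriction of that of $Y \times \bA^c$.
We begin with an analog of the two constants theorem of complex analysis.
Estimates of this kind for dagger algebras appear in \cite{Ked06}.

\begin{lem} \label{two}
Let $Y_1$ be an affinoid neighborhood in $Y$ of a point $y \in \widehat Y$, and let $\theta \in (0,1)$ be rational.
There exists an affinoid neighborhood $Y_\theta \subset Y_1$ of $y$ in $Y$ such that every function $f$ on $Y_1$ satisfies
$$
|f|_{Y_\theta} \leq |f|_{Y_1}^{\theta}\, |f|_{Y_1 \cap \widehat Y}^{1-\theta}.
$$
\end{lem}

\begin{proof}
We may assume that $Y$ has pure dimension $m$.
Take an affinoid neighborhood of $y$ in the interior of $Y_1$, and let $Z$ be the part of it where all $|u_i| \leq 1$.
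The Shilov boundary of $Z$ is finite.
Hence there is a polynomial $\phi$ of Gauss norm one such that $|\phi(u)| < 1$ at all the points of this boundary that lie outside $\widehat Y$.
The affinoid domain $Z_1 := \{|\phi(u)| = 1\}$ of $Z$ contains $y$, and its reduction is open in that of $Z$.
Its Shilov boundary is therefore contained in that of $Z$ (\cite{Berk90}, proposition 2.4.4), and so in $\widehat Y$.
It follows that $|f|_{Z_1} \leq |f|_{Y_1 \cap \widehat Y}$.

By theorem \ref{temkin}, $Z_1$ is a Weierstrass domain in an affinoid neighborhood $Z' \subset Y_1$.
Choose a Noether normalization $\nu : Z_1 \to \bD^m(1)$.
Finiteness of $\nu$ only depends on its reduction (\cite{BGR}, 6.3.5), so we may perturb $\nu$ and assume that it extends to a map $Z' \to \bA^m$.
Being finite over $\bD^m(1)$, the domain $Z_1$ is open and closed in $\nu^{-1}(\bD^m(1))$.
We shrink the neighborhood $Z'$ so that these two sets coincide.

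Set $Z_\rho := \nu^{-1}(\bD^m(\rho))$ for $\rho \geq 1$.
By compactness, $Z_{\rho_0}$ avoids the boundary of $Z'$ for some $\rho_0 > 1$.
The map $Z_{\rho_0} \to \bD^m(\rho_0)$ is then a boundaryless morphism of affinoids, hence finite (\cite{Berk90}, corollary 2.5.13).
It is flat because both sides are regular of pure dimension $m$.
If $c_1, c_2, \ldots$ denote the coefficients of the characteristic polynomial of $f$ for this map, then
$$
|f|_{Z_\rho} = \max_i |c_i|_{\bD^m(\rho)}^{1/i} \qquad (1 \leq \rho \leq \rho_0).
$$
Thus $\log|f|_{Z_\rho}$ is a convex function of $\log\rho$, and we can take $Y_\theta := Z_{\rho_0^\theta}$.
\end{proof}

Applied to the reduced variety $Y \times \bA^c$, the lemma shows that $\cO \to \hO$ is injective.
We now prove that this subsheaf obeys a principle of analytic continuation.
The reduction to a disc imitates Hilbert's lemniscate theorem.

\begin{prop} \label{hartogs}
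Let $y \in \widehat Y$, let $\Lambda$ be a connected open subset of the line $\bA^1_{\cH(y)} \subset \widehat Y \times \bA^1$, and let $f \in \Gamma(\Lambda, \hO)$.
Then the set
$$
\Sigma := \{w \in \Lambda : f_w \in \cO_w\}
$$
is either empty or equal to $\Lambda$.
\end{prop}

\begin{proof}
Let $\zeta$ be the coordinate on $\bA^1$.
We first show that, if $\Lambda$ contains the closed unit disc and $0 \in \Sigma$, then $\Sigma$ contains the open unit disc.
Write $f = \sum f_i\zeta^i$ at the origin.
For a small affinoid neighborhood $Y_1$ of $y$ and suitable constants $B$ and $\rho < 1$, the two hypotheses give
$$
|f_i|_{Y_1 \cap \widehat Y} \leq B \quad \mathrm{and} \quad |f_i|_{Y_1} \leq B\rho^{-i}.
$$
By lemma \ref{two}, we have $|f_i|_{Y_\theta} \leq B\rho^{-\theta i}$.
The series therefore converges on $Y_\theta \times \{|\zeta| < \rho^\theta\}$, and we let $\theta$ go to zero.

In general, $\Sigma$ is open, and we must show that it contains any point $w \in \Lambda$ of its closure.
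Let $\Omega$ be a completed algebraic closure of $\cH(y)$.
The algebraic closure $\Omega_0$ of the residue field of $\cO_{Y,y}$ is dense in $\Omega$.
Denote by $\bar\Lambda$ and $\bar\Sigma$ the inverse images in $\mathbb P^1_\Omega$, and choose $\bar w$ above $w$.
This point lies in the closure of $\bar\Sigma$, because the projection is open.

There are finitely many closed discs $E_i$ of $\mathbb P^1_\Omega$, lying in pairwise distinct components of $\mathbb P^1_\Omega \setminus \{\bar w\}$, that cover the complement of $\bar\Lambda$.
Pick $\gamma \in \Omega_0 \cap \bar\Sigma$ outside these discs.
We may assume that $\gamma \neq \bar w$.
Adding a small disc if necessary, we may also assume that one of the discs, say $E_0$, lies in the component of $\gamma$.
In the coordinate $v := 1/(\zeta - \gamma)$, we have $E_i = \{|v - \beta_i| \leq r_i\}$ with $\beta_i \in \Omega_0$ and $r_i < |(v - \beta_i)(\bar w)|$.
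For $i \neq 0$ and $j \neq i$, the function $|v - \beta_j|$ is constant on $E_i$, equal to its value at $\bar w$.
Hence, for $m$ large, the polynomial
$$
Q := (v - \beta_0)^m \prod_{i \neq 0}(v - \beta_i)
$$
satisfies $|Q|_{E_i} < |Q(\bar w)|$ for all $i$.
Replacing $Q$ with a power of $Q$ times an element of $K^\times$, we get $|Q|_{E_i} < 1 < |Q(\bar w)|$.
The rational function $g := 1/Q$ then satisfies
$$
\{|g| \leq 1\} \subset \bar\Lambda, \qquad g^{-1}(0) = \{\gamma\}, \qquad |g(\bar w)| < 1.
$$

We may replace the germ $(Y,y)$ with a finite \'etale cover: this tensors the inclusion $\cO_w \subset \hO_w$ with a finite free algebra, and so does not affect membership in $\cO$.
We can thus assume that $\gamma$ and the $\beta_i$ are values at $y$ of functions on $Y$.
Then $g$ defines a finite flat endomorphism of $Y \times \mathbb P^1$.
Near the closed unit disc above $y$, the sheaf $g_*\cO$ is a direct summand of a finite free module, and $g_*\hO = g_*\cO \otimes_{\cO} \hO$.
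So $f$ is given by finitely many sections of $\hO$ on this disc, and they all belong to $\cO$ at a point if and only if the fiber of $g$ at this point lies in $\Sigma$.
This is the case at the origin.
By the first part of the proof, it is also the case at $g(w)$.
\end{proof}

\section{Solvable connections}

If $\cF$ is a $\cD$-module, then $p_2^*\cF$ is a $\cD_0$-module.

\begin{prop} \label{crit}
For any $\cD$-module $\cF$, the following are equivalent:
\begin{enumerate}
\item $\cF$ is overconvergent,
\item $p_2^*\cF$ is constant,
\item $p_2^*\cF$ is constant along $D_{x,r}$ for all $x \in T$ and $r < 1$.
\end{enumerate}
\end{prop}

\begin{proof}
The last two conditions are equivalent by proposition \ref{poinc}.
Let $\epsilon$ be an overconvergent stratification.
Restricted to the first infinitesimal neighborhood of the diagonal in the last two factors, the cocycle condition says that $\epsilon : p_2^*\cF \simeq p_1^*\cF$ is $\cD_0$-linear.
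So the first condition implies the second.

Conversely, assume that $p_2^*\cF \simeq p_1^*\cF'$ as $\cD_0$-modules.
Restriction to the diagonal identifies $\cF'$ with $\cF$.
We obtain a $\cD_0$-linear isomorphism $\epsilon : p_2^*\cF \simeq p_1^*\cF$ which is the identity on the diagonal.
On $T_2$, the maps $p_{13}^*\epsilon$ and $p_{12}^*\epsilon \circ p_{23}^*\epsilon$ differ by a $\cD_1$-linear automorphism of $a_1^*p_1^*\cF$.
By proposition \ref{poinc}, this automorphism comes from $T_1$.
It is the identity on the section of $a_1$ that repeats the last factor, hence everywhere.
So $\epsilon$ is an overconvergent stratification.
The connection that it induces and the given one both make $\epsilon$ horizontal.
They have the same pull back along $p_2$ and are therefore equal.
\end{proof}

\begin{cor} \label{ext}
The subcategory $\MIC^\dagger(X,V/O)$ of $\MIC(X,V/O)$ is stable under kernel, cokernel, extension and direct sum.
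Moreover, overconvergence can be checked on any covering of $X$ by locally closed subvarieties, locally finite or not.
\end{cor}

\begin{proof}
Since $p_2^*$ is exact, the first assertion follows from corollary \ref{serre}.
For the second one, note that all the points of $p_2(D_{x,r})$ have the same specialization as $x$.
\end{proof}

\begin{dfn}
A $\cD$-module $\cF$ is \emph{solvable} if, for each $x \in T$, its pull back along $p_2$ to the $\cH(x)$-analytic polydisc $\Delta_x$ has a basis (possibly infinite) of horizontal sections.
\end{dfn}

\begin{cor} \label{cons}
An overconvergent $\cD$-module is solvable.
The converse holds for constructible modules.
\end{cor}

\begin{proof}
The first assertion is clear from proposition \ref{crit}.
If $\cF$ is constructible, then $p_2(D_{x,r})$ lies in the tube of a subvariety on which $\cF$ is coherent, and lemma \ref{coh} applies.
\end{proof}

\begin{prop} \label{dwork}
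In the absolute case, any solvable $\cD$-module $\cF$ is overconvergent and flat over $\cO$.
\end{prop}

\begin{proof}
\emph{Step 1: stalks.}
Let $w \in T$ and let $R'$ be the local ring of $\Delta_w$ at its center.
It is noetherian, and faithfully flat over $\cO_w$ because $\Delta_w$ is open in $V \widehat\otimes_K \cH(w)$.
An element of $\cF_w$ and all its derivatives involve only finitely many vectors of a horizontal basis of $\cF_w \otimes R'$.
By faithful flatness, the $\cD$-submodule that it generates is finite over $\cO_w$.
Now, a coherent module with a connection on a smooth variety is locally free.
Hence:
\begin{quote}
$(*)$ Any quotient of the $\cD_w$-module $\cF_w$ is a filtered union of $\cD_w$-submodules that are finite free over $\cO_w$. In particular, it is flat.
\end{quote}
We now fix $x \in T$ and $r < 1$, and we show that $p_2^*\cF$ is constant along $D_{x,r}$.
Let $z \in X$ be the specialization of $x$.

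\emph{Step 2: we may assume that $k(z)$ is separable over $k$.}
There is a finite extension $K'$ of $K$, with residue field $k'$, such that the points of $X_{k'}$ above $z$ have residue fields separable over $k'$.
The pull back of $\cF$ is still solvable.
Suppose that our assertion holds at the points $x'$ above $x$, with modules $M_{x'}$.
Pushing forward, we see that the restriction of $p_2^*\cF \otimes_K K'$ to $D_{x,r}$ is $(\bigoplus M_{x'}) \otimes_R \cO$.
Its direct summand $p_2^*\cF$ is then constant along $D_{x,r}$.

\emph{Step 3: a product decomposition.}
The closure of $z$ is now smooth at $z$, say of dimension $e$, and we set $c := d - e$.
Choose a chart around $z$ in which this closure is contained in $X$ and is defined by $\tau_{e+1}, \ldots, \tau_d$.
We apply proposition \ref{coord} with these functions as the $f_i$, and with $\eta > r$ so large that $x \in W$.
Split $t = (t',t'')$ into its first $e$ and last $c$ entries, and do the same with the derivations $\partial = (\partial',\partial'')$.
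Write $w + \xi$ for $p_2\Phi^{-1}(w,\xi)$.

Let $Y := \{t'' = 0\}$ in a small open neighborhood of $W$, so that $t' : Y \to \bA^e$ is \'etale.
The morphism $(y,\xi'') \mapsto y + (0,\xi'')$ identifies a neighborhood of $(Y \cap W) \times \bD^c(\eta)$ in $Y \times \bA^c$ with a neighborhood of $W$ in $V$.
Its inverse is $w \mapsto (w - (0,t''(w)), t''(w))$.
Translation preserves specialization, and $\tau_1, \ldots, \tau_e$ are algebraically independent in $k(z)$.
The points of $W$ that specialize to $z$ thus lie above the fiber $\widehat Y$ of $t'$ at the Gauss point, which is discrete.
Since $p_2(D_{x,\eta})$ is connected, it is contained in
$$
D := \{y\} \times \bD^c(\eta)
$$
for a single $y \in \widehat Y$.
On $D$, we have the sheaves $\cO \subset \hO$ of the previous section.
The local ring $\kappa := \cO_{Y,y}$ injects into $\cH(y)$ by a local homomorphism, so it is a field.

The polydisc $(D,\hO)$ is the part of $\Delta_y$ where $\xi' = 0$ and $\delta \leq \eta$.
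By solvability at $y$, the module $\cF \otimes \hO$ has a basis of $\partial''$-horizontal sections on $D$.
Identifying these sections with their values at the origin, and using flatness, we get
$$
\cF_{|D} \subset \cF \otimes_{\cO} \hO = H \otimes_\kappa \hO, \qquad \text{where } H := \cF_y/(t'')\cF_y.
$$

\emph{Step 4: each $h \in H$ is a section of $\cF$ on $D$.}
Let $\Sigma$ be the set of $w \in D$ such that $h_w \in \cF_w$.
By $(*)$, the class $h$ comes from a finite free $\cD$-submodule of $\cF_y$.
By Cauchy's theorem with parameters, it lifts to a $\partial''$-horizontal element of this submodule.
Horizontal germs are determined by their values, so $\Sigma$ contains the origin.

Now let $w$ be any point of $D$.
Choose a finite free $\cD$-submodule $\cN_w \subset \cF_w$ such that $h_w \in \cN_w \otimes \hO_w$.
It extends to a $\cD$-linear map $\cN \to \cF$ near $w$, with $\cN$ finite free.
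The map $\cN \otimes \hO \to H \otimes_\kappa \hO$ is given near $w$ by a finite matrix.
One of its maximal minors is invertible at $w$, because $\cF_w/\cN_w$ is flat.
Hence $\cN \to \cF$ is injective near $w$ in $D$.
Its cokernel is flat by $(*)$, so that $\cF \cap (\cN \otimes \hO) = \cN$.
Consequently, near $w$, the set $\Sigma$ is the locus where the finitely many coordinates of $h$ in a basis of $\cN$ belong to $\cO$.

Consider a fiber of one of the $c$ projections $D \to \{y\} \times \bD^{c-1}(\eta)$.
By proposition \ref{hartogs}, applied to $Y \times \bA^{c-1}$, the set $\Sigma$ is open and closed in this fiber.
The fiber is a closed disc, so $\Sigma$ contains it as soon as it meets it.
Starting from the origin and freeing one coordinate at a time, we obtain $\Sigma = D$.

\emph{Step 5: conclusion.}
By step 4, $H$ is the space of all $\partial''$-horizontal sections of $\cF$ on $D$.
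It is stable under $\partial'$, so $H \otimes_\kappa \cO$ is a $\cD$-submodule of $\cF_{|D}$.
The quotient is flat by $(*)$, and it vanishes after tensoring with $\hO \supset \cO$.
Thus $\cF_{|D} = H \otimes_\kappa \cO$.

By $(*)$ at $y$, the space $H$ is a filtered union of finite dimensional $\partial'$-stable subspaces $H'$.
Therefore $\cF_{|D}$ is the filtered union of the coherent $\cD$-modules $\cN' := H' \otimes_\kappa \cO$.
The pull back of $\cN'$ to the closed polydisc of radius $\eta$ in $\Delta_x$ is a finite free submodule, stable under the connection, of a module that has a horizontal basis.
It has a horizontal basis too: it is spanned by the horizontal sections whose value at the center lies in its fiber.
By lemma \ref{coh}, $p_2^*\cN'$ is constant along $D_{x,r}$.
So is the colimit $p_2^*\cF$, and we conclude with proposition \ref{crit}.
\end{proof}

\section{Integrable connections and isocrystals}

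\begin{dfn}
A complex $E$ of $\cO^\dagger_{X/O}$-modules is a \emph{derived isocrystal} if $\mathrm Lu^*E_{V'} \to E_{V''}$ is an isomorphism for every morphism $u$ of the site.
These complexes form a full subcategory $\mathbf D_{\mathrm{isoc}}(X/O)$ of $\mathbf D(\cO^\dagger_{X/O})$.
We denote by $\mathbf D^\dagger(X,V/O)$ the full subcategory of $\mathbf D(\cD)$ made of complexes whose cohomology sheaves are overconvergent.
\end{dfn}

The next proof is a categorical form of the \v Cech--de Rham argument of Bhatt and de Jong (\cite{BdJ11}).

\begin{prop} \label{derived}
The realization $E \mapsto E_V$ lifts to an equivalence
$$
\mathbf D_{\mathrm{isoc}}(X/O) \simeq \mathbf D^\dagger(X,V/O).
$$
\end{prop}

\begin{proof}
On the site of a representable object $(X',V')$, derived pull back from the tube is left adjoint to the exact functor $E \mapsto E_{V'}$.
It is fully faithful and its image consists of the derived isocrystals.
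Derived $\infty$-categories satisfy descent along coverings (\cite{Lur18}, section 2.1), and being a derived isocrystal is a local property.
Hence
$$
\mathbf D_{\mathrm{isoc}}(X/O) \simeq \varprojlim_{[n]} \mathbf D(\cO_{T_n}).
$$

We view $T_{\bullet+1}$ as a simplicial ringed space through its first $\bullet + 1$ factors.
Then $a_\bullet$ is a simplicial map and $b_\bullet$ is an augmentation to $T$.
The rings $\cD$ and $\cD_n$ pull back to one another, and we get functors
\begin{equation} \label{roof}
\varprojlim \mathbf D(\cO_{T_n}) \xrightarrow{\ a^*\ } \varprojlim \mathbf D(\cD_n) \xleftarrow{\ b^*\ } \mathbf D(\cD).
\end{equation}
All of them can be defined strictly on complexes that are K-flat over $\cO$.
By proposition \ref{poinc}, $a^*$ is fully faithful, and its image consists of the systems whose components are all constant.

We claim that $b^*$ is an equivalence.
Its right adjoint sends $(\cG_n)$ to $\rR\varprojlim \rR b_{n*}\cG_n$.
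The rings of differential operators are flat over $\cO$ on both sides, so both adjoints commute with the conservative functors that forget the connection.
We may therefore check on the underlying $\cO$-modules that the unit and the counit are isomorphisms.
But the augmented simplicial ringed space $T_{\bullet+1} \to T$ is split by the maps that repeat the last factor.
Thus $\mathbf D(\cO_T) \to \varprojlim \mathbf D(\cO_{T_{n+1}})$ is an equivalence (\cite{Lur09}, lemma 6.1.3.16), and the claim follows.

We obtain a fully faithful functor $(b^*)^{-1}a^*$.
Restriction to the diagonal of $T_1$ shows that it lifts $E \mapsto E_V$.
A complex $\cF$ lies in its image if and only if all the $b_n^*\cF$ are constant.
They are base changes of $p_2^*\cF$, so it is enough that $p_2^*\cF$ be constant.
Since $p_2$ is flat, propositions \ref{poinc} and \ref{crit} show that this holds exactly when all the $\mathrm H^i(\cF)$ are overconvergent.
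\end{proof}

\begin{cor} \label{cohom}
Let $E$ and $E'$ be isocrystals on $X/O$, with $E_V$ flat over $\cO_T$.
Then
$$
\rR\mathrm{Hom}_{\cO^\dagger_{X/O}}(E,E') \simeq \rR\mathrm{Hom}_{\cD}(E_V,E'_V).
$$
\end{cor}

\begin{proof}
Let $E_n$ and $E'_n$ be the realizations on $T_n$.
As the projections $T_n \to T$ are flat, these systems are objects of $\varprojlim \mathbf D(\cO_{T_n})$.
The isomorphisms $a_n^*E_n \simeq E_{n+1} \simeq b_n^*E_V$ are pull backs of the stratification, so they are $\cD_n$-linear.
Hence \eqref{roof} matches $(E_n)$ with the $\cD$-module $E_V$, and likewise for $E'$.
Since $E_V$ is flat, the restriction of $E$ to $(X,V^{n+1})$ is the derived pull back of $E_n$.
By descent and adjunction, the left hand side is $\rR\varprojlim \rR\mathrm{Hom}(E_n,E'_n)$.
We conclude by the full faithfulness of $a^*$ and $b^*$.
\end{proof}

We can now gather our results.

\begin{thm} \label{main}
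Assume that $\mathrm{Char}(K) = 0$ and let \eqref{geom} be a geometric realization.
\begin{enumerate}
\item Realization induces equivalences
$$
\Isoc^\dagger(X/O) \simeq \MIC^\dagger(X,V/O) \quad \mathrm{and} \quad \mathbf D_{\mathrm{isoc}}(X/O) \simeq \mathbf D^\dagger(X,V/O).
$$
\item Overconvergent connections are stable under kernel, cokernel, extension and direct sum in $\MIC(X,V/O)$.
\item For every isocrystal $E$ on $X/O$, we have
$$
\rR\Gamma(X/O,E) \simeq \rR\Gamma(]X[_V, E_V \otimes \Omega^\bullet_{V/O}).
$$
\item In the absolute case, an integrable connection on an arbitrary $\cO_T$-module is overconvergent if and only if it is solvable, and
$$
\mathrm{Ext}^i_{\cO^\dagger_{X/K}}(E,E') \simeq \mathrm{Ext}^i_{\cD}(E_V,E'_V)
$$
for all isocrystals $E, E'$ and all $i$.
\item Over any base, an integrable connection on a constructible module is overconvergent if and only if it is solvable.
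\end{enumerate}
\end{thm}

\begin{proof}
The first assertion follows from \eqref{chain} and propositions \ref{ff} and \ref{derived}.
The second is corollary \ref{ext}.
The third is corollary \ref{cohom}, with the structural sheaf as first argument.
The last two follow from corollary \ref{cons}, proposition \ref{dwork} and corollary \ref{cohom}.
\end{proof}

We finish by showing that the remaining restrictions are needed.
In both examples, $S = \mathrm{Spf}\,\mathcal V$, and $X = C = \mathrm{Spec}\,k$ is the origin of $P = \widehat{\mathbb P}^1_{\mathcal V}$.
Thus $T = O \times \bD^1(1^-)$, with coordinate $t$ on the disc.

Assume first that $K$ has characteristic $p > 0$ and that $O = \mathcal M(K)$.
Isocrystals are then $K$-vector spaces.
Multiplication by $t^p$ is a horizontal endomorphism of $\cO_T$, so the realization functor to connections is not full.
Proposition \ref{ff} is the correct substitute.
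Next, let $\lambda(\xi) = \sum \lambda_i\xi^{p^i} \in K[[\xi]]$ have radius of convergence zero.
Since this series is additive, the formulas
$$
\epsilon(e_1) = e_1, \qquad \epsilon(e_2) = e_2 + \lambda(p_2^*t - p_1^*t)e_1
$$
define a usual stratification on $\cO_Te_1 \oplus \cO_Te_2$.
It is an extension of the trivial stratification by itself, and it is not overconvergent because $\lambda$ diverges.
So the expectation stated after corollary 4.10 of \cite{LS16} holds for all geometric realizations over $K$ exactly when $\mathrm{Char}(K) = 0$.

Assume now that $\mathrm{Char}(K) = 0$ and that $O = \bA^1$.
Let $L$ be the fraction field of $\cO_{O,0}$, and fix $\rho < 1$.
Let $\cF$ be the extension by zero of $L \otimes_{\cO_{O,0}} \cO$ from the closed subset $\{0\} \times \bD^1(\rho)$ of $T$, with the connection $\partial/\partial t$.
The coordinate of $O$ is invertible on $\cF$ and vanishes on its support.
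Hence the pull back of $\cF$ to any generic polydisc is zero, and $\cF$ is solvable.
However, for $x = (0,0)$ and $r > \rho$, the sheaf $p_2^*\cF$ has both zero and nonzero stalks on $D_{x,r}$.
This is impossible for $M \otimes_R \cO$, by faithful flatness.
So $\cF$ is not overconvergent, and constructibility cannot be dropped from the last assertion of the theorem.

\end{document}
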